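\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumitem}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumption*}{Assumption C}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mh}{\widehat M}
\newcommand{\Mt}{\widetilde M}
\newcommand{\sh}{\hat\sigma}
\newcommand{\bLS}{\hat\beta_{\mathrm{LS}}}
\newcommand{\bLSj}{\hat\beta_{\mathrm{LS},j}}
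\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cover}{cover}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Uniform Coverage of Oracle Confidence Intervals after Consistent
Model Selection in Growing Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With a fixed number of regressors, the oracle property of the adaptive Lasso
and related estimators does not lead to uniformly valid inference. We determine
what it is worth in a Gaussian linear model with an arbitrary full-rank design
and any number $p<n$ of regressors. Consider procedures that report the
$t$-intervals of the true model, with probability tending to one, wherever a
given model selector is consistent. Measure coverage by the expected fraction
of reported intervals that contain the true coefficients, minimized over the
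whole parameter space. We show that the best asymptotic coverage is exactly
$(1-\alpha)(1-\phi)$, where $\phi\in[0,1]$ is an explicit characteristic of the
design. This value is attained for every consistent selector, without sample
splitting. For well-conditioned designs, $\phi=0$ once the number of active
regressors and $n-p$ diverge. We also find the optimal order of the interval
lengths for every design. Finally, an estimator with the oracle property can be
at least as close to the truth as least squares, with probability tending to one
uniformly in the parameter, if and only if the number of zero coefficients and
$n-p$ diverge.
\end{abstract}

\section{Introduction}\label{sec:intro}

Estimators such as SCAD \citep{FL01} and the adaptive Lasso \citep{Zou06} owe
much of their appeal to the oracle property: if the non-zero coefficients are
large enough, they find the true model with probability tending to one. The
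obvious use of this property is to refit the selected model and report its
$t$-intervals, which can be much shorter than those of the full model.

A long line of work warns against doing so. The minimal coverage of such
intervals can tend to zero \citep{Kab95,LP05}, the maximal scaled risk of the
estimator diverges \citep{Yang05,LP08}, and valid confidence sets built around
it must be large \citep{Poe09,PS10}. \citet{AS18} describe these sets for the
adaptive Lasso with general regressors. They find a zero-one law for the
uniform coverage, and regions that exceed the least-squares (LS) ellipsoid by
an order of magnitude. Much of the constructive literature therefore changes
the target, and covers the projection of the mean onto the selected model
instead of the true coefficients \citep{Berk13,Lee16,ZWS21}.

\smallskip

This paper asks whether the negative conclusion is due to the oracle property
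or to the fixed dimension in which it is usually studied. We allow any sequence
of full-rank designs with $p<n$, and keep the true coefficients as the target.
Since many intervals are reported, coverage is the expected fraction of them
that are correct, which is one minus the false coverage rate of \citet{BY05}.
We take its infimum over all $\beta\in\R^p$, with no condition on sparsity or
signal strength.

The main result, Theorem~\ref{thm:main}, states that the best uniform
asymptotic coverage of a procedure with the oracle property is
$$
(1-\alpha)(1-\phi).
$$
To describe $\phi$, take the difference between the LS and the oracle
covariance matrices of the $k$ reported coefficients, and standardize it by the
oracle standard errors. Up to a correction for the unknown variance, $\phi$ is
the fraction of coefficients that must be discarded to make the Frobenius norm
of this matrix $o(k)$. In fixed dimension, every coefficient for which the
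oracle gains anything must be discarded, and the classical result follows. In
growing dimension, $\phi$ can be zero although the oracle shortens every
interval by an arbitrarily large constant factor.

The bound is attained by reporting the ordinary $t$-intervals of the selected
model whenever a stability check is passed. The check only reruns the selector
on perturbed responses. It applies to every selector, carries no penalty for
the number of candidate models, and needs no more signal than the selector
itself.

Theorem~\ref{thm:regions} gives the counterpart for joint regions. If the
number of zeros and $n-p$ diverge, there are uniformly valid ellipsoids,
centered at an estimator with the oracle property, that are never larger than
the LS ellipsoid. Under sparsity they are smaller by an order of magnitude.

\smallskip

The closest positive results are of two kinds. Average coverage is known to
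permit short intervals around linear shrinkage estimators and in nonparametric
regression \citep{AKP22,CLM14}; \citet{Ling26} use empirical Bayes methods for
many parallel pairs of biased and unbiased estimators. These papers do not
treat a submodel selected from an arbitrary regression design. Honest
confidence balls that adapt to a submodel are constructed by \citet{Bar04},
through a union bound over models, and by \citet{ZLZ19}, who select on an
independent sample. \citet{YYC26} find sharp radii when the possibly biased
estimators are given in advance. We are not aware of an earlier necessary and
sufficient condition for uniform validity of oracle intervals in growing
dimension. The ideas that we borrow are credited where they are used.

\smallskip

Section~\ref{sec:setting} fixes the notation, and Section~\ref{sec:gain}
defines $\phi$. Section~\ref{sec:check} introduces the stability check.
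Section~\ref{sec:main} contains the coverage formula, its extension to
non-Gaussian errors and its application to the adaptive Lasso. Optimal lengths
and joint regions are the subject of Section~\ref{sec:size}, and
Section~\ref{sec:summary} concludes. All proofs are in
Appendix~\ref{sec:proofs}.

\section{Setting and Notation}\label{sec:setting}

Unless stated otherwise, the data follow
$$
y=X\beta+\eps,\qquad \eps\sim N(0,\sigma^2I_n),
$$
where $X\in\R^{n\times p}$ is non-random of rank $p<n$, and both
$\beta\in\R^p$ and $\sigma>0$ are unknown. Put $\nu=n-p$, let $\bLS$ be the LS
estimator, and let $\sh^2=\|y-X\bLS\|^2/\nu$. The active set is
$\A=\{j:\beta_j\ne0\}$. In asymptotic statements everything may depend on $n$,
except for the level $\alpha\in(0,1)$.

A \emph{model} is a set $M\subseteq\{1,\dots,p\}$. Let $P$ and $P_M$ be the
projections onto the span of all columns of $X$ and of the columns in $M$. Put
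$R_M=P-P_M$, which has rank $d_M=p-|M|$. The LS estimator in model $M$, padded
with zeros, is $\hat\beta_M$. A \emph{selector} is any Borel map
$y\mapsto\Mh(y)$ into the set of models. An example is the support of the
adaptive Lasso, which minimizes
\begin{equation}\label{eq:AL}
\|y-Xb\|^2+2\lambda\sum_{j=1}^p|b_j|/|\bLSj|,
\end{equation}
with $b_j=0$ imposed if $\bLSj=0$.

Each model $M$ comes with a list $L_M$ of $k_M\ge1$ non-zero vectors
$a\in\R^p$. The numbers $a'\beta$ are the \emph{targets} reported with $M$. The
leading case is that of the \emph{selected coefficients},
$L_M=\{e_j:j\in M\}$, with an arbitrary list for the empty model. Contrasts and
predictions at several design points are covered as well. We write $\avg$ for
the arithmetic mean over a list.

A \emph{procedure} reports a data-dependent model $\Mt$ and intervals $I_a$,
$a\in L_{\Mt}$. Its coverage is
$$
\cover(\beta,\sigma)=\E_{\beta,\sigma}\avg_{a\in L_{\Mt}}\ind\{a'\beta\in I_a\}.
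$$
For lists of length one this is the usual coverage probability. Let
$\sigma s_a$ be the standard deviation of $a'\hat\beta_M$, and let $q$ be the
$(1-\alpha/2)$-quantile of a Student variable $t_\nu$. The \emph{$t$-intervals
of model $M$} are
\begin{equation}\label{eq:t}
a'\hat\beta_M\pm q\,\sh s_a,\qquad a\in L_M.
\end{equation}

To describe where the selector works, let
$$
\Theta_M(m)=\{(\beta,1):\A=M,\ |\beta_j|\ge m\text{ for all }j\in M\}.
$$

\begin{assumption*}
$\M$ is a non-empty family of models, and $\Theta$ is a set of pairs
$(\beta,\sigma)$ with $\A\in\M$ such that
$\sup_\Theta\P_{\beta,\sigma}(\Mh\ne\A)\to0$. For some finite $m=m_n>0$, the set
$\Theta$ contains $\Theta_M(m)$ for every $M\in\M$.
\end{assumption*}

The sequence $m_n$ may grow arbitrarily fast. A procedure has the \emph{oracle
property} if, with probability tending to one uniformly on $\Theta$, it reports
the model $\A$ and its $t$-intervals. An estimator has the oracle property if it
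equals $\hat\beta_\A$ in the same sense. The set $\Theta$ enters only through
this requirement. The symbol $\inf_{\beta,\sigma}$ always refers to all of
$\R^p\times(0,\infty)$.

\section{Relationship between oracle and LS estimator}\label{sec:gain}

Fix a model $M$. For $a\in L_M$ put
$$
x_a=X(X'X)^{-1}a,\qquad u_a=P_Mx_a,\qquad b_a=R_Mx_a.
$$
Then $a'\bLS=x_a'y$ and $a'\hat\beta_M=u_a'y$, so that $s_a=\|u_a\|$ and
\begin{equation}\label{eq:error}
a'\hat\beta_M-a'\beta=u_a'\eps-b_a'X\beta.
\end{equation}
The vector $b_a$ thus determines both the variance saved, $\sigma^2\|b_a\|^2$,
and the bias risked. For $J\subseteq\{a\in L_M:s_a>0\}$, define the \emph{gain
matrix}
$$
\Delta_J=\left(\frac{b_a'b_{\tilde a}}{s_as_{\tilde a}}\right)_{a,\tilde a\in J}.
$$
It is the standardized difference of the two covariance matrices. We measure a
positive semidefinite matrix $A$ by
$$
\|A\|_\nu=\|A\|_F+\tr(A)/\sqrt\nu,
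$$
where $\|\cdot\|_F$ is the Frobenius norm. The second term accounts for the
estimation of $\sigma$. For $\kappa>0$, and with $J=\varnothing$ allowed, let
\begin{equation}\label{eq:phi}
\phi_M(\kappa)=\min\Big\{1-\frac{|J|}{k_M}:\ \|\Delta_J\|_\nu\le\kappa k_M\Big\},
\qquad
\phi=\lim_{\kappa\downarrow0}\ \limsup_{n\to\infty}\ \max_{M\in\M}\phi_M(\kappa).
\end{equation}
The outer limit exists because $\phi_M(\kappa)$ increases as $\kappa$ decreases.

\begin{proposition}[Fixed and growing dimension]\label{prop:phi}
\leavevmode
\begin{enumerate}
\item Let $p$, $\M$ and the lists be fixed, and let $X'X/n$ have a positive
definite limit. Then $\phi$ is the maximum over $M\in\M$ of the fraction of
$a\in L_M$ with $\lim s_a/\|x_a\|<1$.
\item Let the targets be the selected coefficients, and let $\chi$ be the
condition number of $X'X$. If $\chi^2=o(\nu)$ and
$\chi^2=o(\min_{M\in\M}|M|)$, then $\phi=0$.
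\end{enumerate}
\end{proposition}

In general, $\phi$ cannot be read off the standard errors.

\begin{example*}
Let $X_1,\dots,X_k,w_0,\dots,w_k$ be orthonormal, and fix $c>0$ and $k_0\le k$.
The regressors are $X_1,\dots,X_k$, which form the only model in $\M$, together
with $w_0-c\sum_{j\le k_0}X_j$ and $w_j-cX_j$ for $j>k_0$. Each of the first $k$
coefficients has oracle variance $\sigma^2$ and LS variance $(1+c^2)\sigma^2$.
Its vector $b_a$ is $cw_0$ for $j\le k_0$ and $cw_j$ for $j>k_0$. If
$k,\nu\to\infty$, then $\phi=\limsup k_0/k$. So $\phi$ counts the coefficients
that are exposed to a common confounder.
\end{example*}

The following lemma gives the dual description of $\phi$. Let $\Q_M$ be the set
of positive semidefinite matrices with $Q=R_MQR_M$ and $\|Q\|_F\le1$, and write
$\bar Q=Q+R_M/\sqrt\nu$.

\begin{lemma}[Least favorable bias]\label{lem:dual}
For $\vartheta>0$, let $Q$ maximize
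$\avg_{a\in L_M}\log(\vartheta s_a^2+b_a'\bar Qb_a)$ over $\Q_M$. Then
$$
\Big\|\avg_{a\in L_M}\frac{b_ab_a'}{\vartheta s_a^2+b_a'\bar Qb_a}\Big\|_\nu\le1,
$$
and the fraction of $a\in L_M$ with $b_a'\bar Qb_a>\vartheta s_a^2$ is at least
$\phi_M(2\vartheta)$.
\end{lemma}

Obtaining weights from an extremal problem in this way is a change-of-density
argument in the spirit of \citet{Mau74} and \citet{Lew78}.

\section{Stability of the selected model}\label{sec:check}

After selection, both terms in \eqref{eq:error} cause trouble. The first is no
longer Gaussian. The second cannot be bounded by an ordinary specification
test, because the selector may have chosen a model that passes the test by
accident. We deal with each term by one perturbation.

For every $M$ let $B_M=R_MB_MR_M$ be positive semidefinite with
$\|B_M\|_\nu\le1$, and put
$$
H_M(y)=y'B_My/\sh^2-\tr B_M.
$$
For the choices made below, $y'B_My$ is a weighted sum of the squares
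$(a'\bLS-a'\hat\beta_M)^2$, that is, a statistic of the type of
\citet{Hau78}. Independently of each other and of $y$, draw $\xi\sim N(0,I_n)$,
a uniform element $a$ of $L_M$, and $U$ uniform on $[-T,T]$. Define
\begin{equation}\label{eq:perturb}
y^*=y+\sh B_M^{1/2}\xi,\qquad y^\dagger=y+\sh\,U\,u_a/s_a,
\end{equation}
with $y^\dagger=y$ if $s_a=0$. Neither perturbation changes $\sh$. The
\emph{check} is passed if, for $M=\Mh(y)$,
\begin{equation}\label{eq:check}
\P\big(\Mh(y^*)=M,\ H_M(y^*)\le K\,\big|\,y\big)\ge\tfrac34
\quad\text{and}\quad
\P\big(\Mh(y^\dagger)\ne M\,\big|\,y\big)\le\eta.
\end{equation}
Call this event $\Ev$. The probabilities in \eqref{eq:check} involve no unknown
parameter.

\begin{proposition}[Stability check]\label{prop:check}
For every $\gamma\in(0,1)$ there are positive constants $K,T,\eta,C,\delta$,
depending only on $\gamma$, such that the following holds for all $n$, all
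designs, lists, selectors and matrices $B_M$, and all $(\beta,\sigma)$.
\begin{enumerate}
\item $\P\big(\Ev,\ \beta'X'B_{\Mh}X\beta>C^2\sh^2\big)\le\gamma$.
\item Let $v\ge0$ and $f\in[0,1]$, and let $J_M\subseteq L_M$ satisfy
$|J_M|\ge(1-f)k_M$ for all $M$. Then
$$
\E\Big[\ind_\Ev\avg_{a\in L_{\Mh}}
\ind\{a\notin J_{\Mh}\text{ or }|u_a'\eps|>v\sh s_a\}\Big]
\le f+(1-f)\P(|t_\nu|>v)+\gamma.
$$
\item If $M\supseteq\A$ and $\P(\Mh\ne M)\le\delta$, then
$\P(\Ev,\ \Mh=M)\ge1-\gamma$.
\end{enumerate}
\end{proposition}

Part (a) bounds the bias at the rate that is available for a single model fixed
in advance. Part (b) removes the effect of selection on the noise. Part (c)
shows that consistency of the selector is enough to pass the check.

Testing stability before releasing a selected model is familiar from
differential privacy \citep{TS13}. The second perturbation follows
\citet{MTT19}, who rerun a selector along a line, and its analysis uses the
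conditioning of \citet{Lee16}. The first perturbation is what gives access to
the true coefficients.

\section{Oracle intervals -- uniform coverage}\label{sec:main}

\begin{theorem}[Uniform coverage]\label{thm:main}
Under Assumption C, every procedure with the oracle property satisfies
$$
\liminf_{n\to\infty}\ \inf_{\beta,\sigma}\ \cover(\beta,\sigma)\le(1-\alpha)(1-\phi),
$$
and there is a procedure with the oracle property and $\Mt=\Mh$ that attains
equality. In particular, the oracle property is compatible with uniform
asymptotic coverage $1-\alpha$ if and only if $\phi=0$.
\end{theorem}

The attaining procedure reports \eqref{eq:t} for $M=\Mh$ if $\Mh\in\M$ and the
check is passed. Otherwise it falls back on the Scheff\'e intervals of the full
model at level $1-\gamma$, where $\gamma\to0$ slowly.

\begin{remark*}
\leavevmode
\begin{enumerate}
\item For lists of length one, $\phi$ is 0 or 1, and it is 0 only if the oracle
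has no asymptotic advantage over LS. Marginal coverage of one prespecified
coefficient therefore remains out of reach in every dimension.
\item The proof works for any fallback whose coverage is at least $1-\gamma$.
For example, one may give up $\Mt=\Mh$ and report the full model with its
ordinary $t$-intervals at level $1-\gamma$.
\item How slowly $\gamma$ must decrease depends on the rate of consistency.
With $\gamma$ fixed, this rate need not be known. The asymptotic coverage is
then at least $(1-\alpha)(1-\phi)-5\gamma$, and on $\Theta$ the oracle intervals
are eventually reported with probability at least $1-\gamma$.
\end{enumerate}
\end{remark*}

Normality can be dropped if the selector tolerates some additional noise.

\begin{theorem}[Non-Gaussian errors]\label{thm:subg}
Fix $c_0>0$. Let the errors be independent and identically distributed with mean
zero, variance $\sigma^2$ and $\E\exp(\eps_1^2/(c_0\sigma^2))\le2$. Let $\Theta$
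be a set of parameters with $\A\in\M$. Suppose that $\nu\to\infty$, and that
$\|u_a\|_\infty/s_a\to0$ uniformly over $M\in\M$ and $a\in L_M$ with $s_a>0$.
Suppose also that, for some $\Lambda\to\infty$ and an independent
$\xi\sim N(0,I_n)$,
\begin{equation}\label{eq:slack}
\P\big(\Mh(y+s\xi)\ne\A\big)\to0
\end{equation}
uniformly over $\Theta$, the error laws and $0\le s\le4\Lambda\sigma$. Then there
is a procedure with $\Mt=\Mh$ that has the oracle property and satisfies
$$
\liminf_{n\to\infty}\ \inf_{\beta,\sigma}\ \cover(\beta,\sigma)\ge(1-\alpha)(1-\phi),
$$
both uniformly over the error laws.
\end{theorem}

\begin{corollary}[Adaptive Lasso]\label{cor:AL}
Let the eigenvalues of $X'X/n$ lie in $[1/c,c]$ for a fixed $c$, and let $\nu$
and $\min_{M\in\M}|M|$ diverge. Let $\Mh$ be the support of the minimizer of
\eqref{eq:AL}, where $\lambda\ge\varrho\log p$ and $\varrho\to\infty$. Take the
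selected coefficients as targets, and put
$$
\Theta=\Big\{(\beta,\sigma):\ \A\in\M,\ \ \varrho\,\sigma^2\log p\le\lambda,\ \
n\min_{j\in\A}\beta_j^2\ge\varrho\,\lambda|\A|\Big\}.
$$
Then there is a procedure with $\Mt=\Mh$ that has the oracle property and
uniform asymptotic coverage at least $1-\alpha$. This also holds for the errors
of Theorem~\ref{thm:subg}, under its condition on $\|u_a\|_\infty/s_a$.
\end{corollary}

Here $p$ may be proportional to $n$. The lower bound on the non-zero
coefficients is needed for the intervals to be short, and plays no role in
their validity.

\section{Confidence intervals and regions -- length and size}\label{sec:size}

If $\phi>0$, some intervals have to be lengthened, and Lemma~\ref{lem:dual}
tells us by how much. With $Q$ the maximizer for $\vartheta=1$, define the
\emph{benchmark lengths}
$$
\ell_a=(s_a^2+b_a'\bar Qb_a)^{1/2},\qquad a\in L_M.
$$
They are unique by strict concavity of the logarithm, and they satisfy
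$s_a\le\ell_a\le\sqrt2\,\|x_a\|$.

\begin{theorem}[Optimal lengths]\label{thm:length}
For $\alpha,t\in(0,1)$ there are $C^*,\delta>0$, depending only on $\alpha$ and
$t$, such that the following holds for all $n$, designs and lists.
\begin{enumerate}
\item For every selector there is a procedure with $\Mt=\Mh$ and
$\inf_{\beta,\sigma}\cover(\beta,\sigma)\ge1-\alpha$ that has the following
property. Whenever $M\supseteq\A$ and $\P(\Mh\ne M)\le\delta$, it reports
$a'\hat\beta_M\pm C^*\sh\ell_a$, $a\in L_M$, with probability at least $1-t$.
\item Every procedure with $\inf_{\beta,\sigma}\cover(\beta,\sigma)\ge1-\alpha$
satisfies, for all $M$ and $m$,
$$
\inf_{\Theta_M(m)}\E\Big[\ind\{\Mt=M\}\avg_{a\in L_M}
\ind\big\{\operatorname{length}(I_a)\le t^{3/2}\ell_a/3\big\}\Big]\le\alpha+t.
$$
\end{enumerate}
\end{theorem}

Part (b) includes procedures designed for the single model $M$. Up to constants,
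a consistently selected model is therefore as useful as a correct guess made
before seeing the data.

We turn to joint regions. Write $\mathcal L(b)=\|X(b-\beta)\|^2$ and
$d=\min_{M\in\M}d_M$.

\begin{theorem}[Confidence regions and risk]\label{thm:regions}
Let Assumption C hold with $d\ge1$.
\begin{enumerate}
\item Suppose that $h=\min(d,\nu)^{-1/4}\to0$. Let $\mathcal F$ be the event
that, for $M=\Mh(y)$,
$$
d_M\ge d,\qquad \|R_My\|^2\le(1+h)d_M\sh^2,\qquad
\Mh\big(y+d_M^{-3/4}R_My\big)=M.
$$
Let $\tilde\beta=\hat\beta_{\Mh}$ on $\mathcal F$ and $\tilde\beta=\bLS$
otherwise, and put $G=(1-22\sqrt h)\,d_{\Mh}\,\sh^2\ind_{\mathcal F}$. Then
$\inf_\Theta\P(\mathcal F)\to1$, so that $\tilde\beta$ has the oracle property.
Moreover,
$$
\inf_{\beta,\sigma}\P\big(\mathcal L(\tilde\beta)\le\mathcal L(\bLS)-G\big)\to1,
\qquad
\limsup_{n\to\infty}\ \sup_{\beta,\sigma}
\frac{\E\mathcal L(\tilde\beta)}{\E\mathcal L(\bLS)}\le1.
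$$
\item If $\min(d,\nu)$ does not tend to infinity, then every estimator
$\tilde\beta$ with the oracle property satisfies
$$
\liminf_{n\to\infty}\ \inf_{\beta,\sigma}
\P\big(\mathcal L(\tilde\beta)\le\mathcal L(\bLS)\big)=0.
$$
\end{enumerate}
\end{theorem}

Let $F_\alpha$ be the $(1-\alpha)$-quantile of the $F_{p,\nu}$ distribution. By
part (a), the region
$$
\big\{b:\ \|X(b-\tilde\beta)\|^2\le pF_\alpha\sh^2-G\big\}
$$
has uniform asymptotic coverage at least $1-\alpha$, in the usual simultaneous
sense. For large $n$ it is never larger than the LS ellipsoid. Since
$F_\alpha\to1$, the ratio of the squared radii is $|\A|/p+o_p(1)$ on $\Theta$.
This reverses the comparison that \citet{AS18} obtain for fixed $p$.

For one fixed submodel, the risk statement is in line with the Stein-type
pretest estimators of \citet{SMR72}. Moving the data along the ray through
$R_My$ is related to the selective tests of \citet{YBJL16}.

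\section{Summary and conclusions}\label{sec:summary}

The uniform coverage that is compatible with the oracle property is
$(1-\alpha)(1-\phi)$, for every sequence of designs and every consistent
selector. A bias of the size of a standard error cannot be detected in one
direction, but it can be detected when it is present in many directions at
once. The number $\phi$ is the share of targets for which this effect does not
help. The same effect makes the oracle property compatible with small joint
regions and with the maximal risk of LS.

The results do not cover $p\ge n$, and they do not say how often the check is
passed outside $\Theta$. The constants in Proposition~\ref{prop:check} have not
been optimized, and would need separate calibration for practical use.

\appendix
\section{Appendix -- Proofs}\label{sec:proofs}

Write $\omega=\sh^2/\sigma^2$. Under normality $\omega\sim\chi^2_\nu/\nu$, so
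$\E\omega^2\le3$, and both $\sqrt\nu(\omega-1)$ and $1/\omega$ are tight uniformly
in $\nu\ge1$. The density of $|t_\nu|$ is at most 1. The quantile $q$ is bounded
and bounded away from zero as $\nu$ varies. We use the standard consequence of
the data processing inequality that, for every event $F$ with $P_0(F)<1$,
\begin{equation}\label{eq:KL}
P_1(F)\le\frac{\KL(P_1,P_0)+\log2}{\log(1/P_0(F))}.
\end{equation}
For positive semidefinite $B$, the inequality $x-\log(1+x)\le x^2/2$ for
$x\ge0$ gives
\begin{equation}\label{eq:KLcov}
\KL\big(N(0,I+B),N(0,I)\big)=\tfrac12\big(\tr B-\log\det(I+B)\big)\le\|B\|_F^2/4.
\end{equation}
Finally, $\Delta_J$ has the same non-zero eigenvalues as
$\sum_{a\in J}b_ab_a'/s_a^2$, and $\|\cdot\|_\nu$ is monotone in the positive
semidefinite order.

\subsection{Proofs for Section~\ref{sec:gain}}

\begin{proof}[Proof of Proposition~\ref{prop:phi}]
(a) The ratios $s_a/\|x_a\|$ converge, and the diagonal entries of $\Delta_J$
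are $\|x_a\|^2/s_a^2-1$. The quantity $\|\Delta_J\|_\nu$ lies between the largest
diagonal entry and $2k_M$ times that entry. For small $\kappa$ and large $n$, the
admissible sets $J$ in \eqref{eq:phi} are therefore those on which
$s_a/\|x_a\|\to1$.

(b) Let $\lambda_-$ and $\lambda_+$ be the extreme eigenvalues of $X'X$. The Gram
matrix of the vectors $b_a$ is
$$
[(X'X)^{-1}]_{MM}-(X_M'X_M)^{-1}\preceq(1/\lambda_--1/\lambda_+)I,
$$
and $s_a^2\ge1/\lambda_+$. Hence $\Delta_{L_M}\preceq(\chi-1)I$, and
$\|\Delta_{L_M}\|_\nu/k_M\le\chi(|M|^{-1/2}+\nu^{-1/2})$. This tends to zero
uniformly over $\M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Since $x_a\ne0$, the arguments of the logarithms are positive on the compact
convex set $\Q_M$, so a maximizer exists. Let $A$ be the averaged matrix in the
statement. It is the gradient of the objective at $Q$, so
$\tr(AQ_1)\le\tr(AQ)$ for all $Q_1\in\Q_M$. Taking $Q_1=A/\|A\|_F$ if $A\ne0$
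gives $\|A\|_F\le\tr(AQ)$. Thus $\|A\|_\nu\le\tr(A\bar Q)\le1$.

Let $J=\{a:b_a'\bar Qb_a\le\vartheta s_a^2\}$. On $J$ we have
$0<\vartheta s_a^2+b_a'\bar Qb_a\le2\vartheta s_a^2$. Hence
$k_M^{-1}\sum_{a\in J}b_ab_a'/s_a^2\preceq2\vartheta A$, and
$\|\Delta_J\|_\nu\le2\vartheta k_M$. By \eqref{eq:phi},
$1-|J|/k_M\ge\phi_M(2\vartheta)$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:check}}

Let $N$ denote the standard normal measure on $\R$, and $\varphi$ its density.

\begin{lemma}\label{lem:line}
Let $S,F\subseteq\R$ be Borel sets, $r>0$ and $0<\eta_0\le1/8$. Let $S_0$ be the
set of $x\in S$ for which $[x-r,x+r]\setminus S$ has Lebesgue measure at most
$2r\eta_0$. Then
$$
N(S_0\cap F)\le\big(N(F)+16/r^2+r\eta_0\big)N(S).
$$
\end{lemma}

\begin{proof}
We may assume $S_0\ne\varnothing$. Let $x_0=\inf\{|x|:x\in S_0\}$.

If $x_0<3r/4$, then $[x-r,x+r]\supseteq[-r/4,r/4]$ for some $x\in S_0$.
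Chebyshev's inequality and $\varphi\le1/2$ give $N(S^c)\le16/r^2+r\eta_0$. The
claim follows from $N(S\cap F)\le(N(F)+N(S^c))N(S)$.

Now let $x_0\ge3r/4$, and take $x\in S_0$, say $x>0$. The set
$S\cap[x-r,x-r/2]$ has Lebesgue measure at least $r/4$, and
$\varphi\ge\varphi(x)$ on it. Hence $N(S)\ge r\varphi(x_0)/4$, and
$$
N(S_0)\le\frac{2\varphi(x_0)}{x_0}\le\frac{8}{rx_0}N(S)\le\frac{16}{r^2}N(S).
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:check}]
We first prove (c), with $K$ depending only on $\gamma$ and $\delta$ depending
only on $(\gamma,T,\eta)$. The constants $C$, $T$ and $\eta$ are then chosen in
(a) and (b), without reference to $\delta$. Let $e=(I-P)y$ and $z=Py/\sigma$.
These are independent, $\omega$ is a function of $e$, and $z$ is normal on the
column space of $X$ with mean $\mu=X\beta/\sigma$ and identity covariance.

\smallskip
(c) Define $y^*$ and $y^\dagger$ by \eqref{eq:perturb} with the fixed model $M$,
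and write $B=B_M$. By Markov's inequality,
\begin{equation}\label{eq:fail}
1-\P(\Ev,\Mh=M)\le\delta+4\P(H_M(y^*)>K)+4\P(\Mh(y^*)\ne M)
+\eta^{-1}\P(\Mh(y^\dagger)\ne M).
\end{equation}
Since $R_M\mu=0$, the conditional mean of $H_M(y^*)$ given $e$ is
$(1/\omega-1)\tr B+\|B\|_F^2$. Its conditional variance is
$2\|B(I+\omega B)\|_F^2/\omega^2\le2(1+1/\omega)^2$. As $\tr B\le\sqrt\nu$, the
variables $H_M(y^*)$ are uniformly tight. Choose $K$ such that the second term
in \eqref{eq:fail} is at most $\gamma/2$.

Conditioning on $e$ and using \eqref{eq:KLcov}, the divergence of the law of
$y^*$ from that of $y$ is at most $\E\omega^2/4\le3/4$. By convexity, the
divergence for $y^\dagger$ is at most $T^2\E\omega/2=T^2/2$. By \eqref{eq:KL},
the remaining terms in \eqref{eq:fail} add up to at most $\gamma/2$ if $\delta$
is small enough.

\smallskip
For (a) and (b), choose $D\ge1$, depending only on $\gamma$, such that
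\begin{equation}\label{eq:good}
|\omega-1|\le D/\sqrt\nu\quad\text{and}\quad\omega\ge1/D
\end{equation}
hold with probability at least $1-\gamma/2$. We condition on a value of $e$ that
satisfies \eqref{eq:good}. Then $\omega\le2D$. The sets
$S_M=\{z:\Mh(\sigma z+e)=M\}$ partition the column space of $X$.

\smallskip
(a) Fix $M$, and put $B=B_M$, $\theta=R_M\mu$, $\zeta=\sqrt\omega B^{1/2}\xi$ and
$z^*=z+\zeta$. Let $g$ and $g^*$ be the densities of $N(P_M\mu,I)$ and
$N(P_M\mu,I+\omega B)$ on the column space. The density of $z$ is
$g(z)\exp(\theta'z-\|\theta\|^2/2)$. If $z$ had density $g$, then $z^*$ would
have density $g^*$. Therefore
\begin{equation}\label{eq:key}
\E\Big[\ind\{z^*\in S_M\}\frac{g(z^*)}{g^*(z^*)}\exp(\theta'\zeta)\,\Big|\,e\Big]
=\int_{S_M}g(w)\exp\big(\theta'w-\|\theta\|^2/2\big)\,dw=\P(\Mh=M\mid e).
\end{equation}

We bound the left-hand side from below. Since $BP_M=0$ and
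$I-(I+\omega B)^{-1}\preceq\omega B$, \eqref{eq:KLcov} gives
$$
\log\frac{g^*(z^*)}{g(z^*)}\le\frac\omega2\big(z^{*\prime}Bz^*-\tr B\big)+\frac{\omega^2}4.
$$
If $H_M(y^*)\le K$, then
$z^{*\prime}Bz^*-\tr B\le(\omega-1)\tr B+\omega K\le D+2DK$. In that case the
logarithm is at most $C_1=2D^2(1+K)$.

Call $M$ bad if $\theta'B\theta>C^2\omega$. This is the inequality in (a), and it
is non-random given $e$. The variable $\theta'\zeta$ is centered normal and
independent of $z$. For bad $M$ its standard deviation exceeds
$C\omega\ge C/D$, so it is larger than $C/(2D)$ with probability at least $0.3$.
If $z\in S_M$ and the check is passed, then with conditional probability at
least $0.3-0.25=1/20$ given $z$ we have simultaneously
$$
z^*\in S_M,\qquad H_M(y^*)\le K,\qquad \theta'\zeta>C/(2D).
$$
Inserting this into \eqref{eq:key} gives, for every bad $M$,
$$
\P(\Ev,\Mh=M\mid e)\le20\exp\big(C_1-C/(2D)\big)\,\P(\Mh=M\mid e).
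$$
The probabilities on the right sum to at most one over the bad models. Choosing
$C$ such that the factor is at most $\gamma/2$ proves (a).

\smallskip
(b) Let $\eta\le1/64$. For $a\in L_M$, let $\pi_a(y)$ be the probability that
$\Mh(y^\dagger)\ne M$, given $y$ and $a$. On $\Ev\cap\{\Mh=M\}$, the fraction of
$a\in L_M$ with $\pi_a>\sqrt\eta$ is at most $\sqrt\eta$.

Fix $M$ and $a\in L_M$ with $s_a>0$, and condition also on the component of $z$
orthogonal to $u_a$. The remaining coordinate $x=u_a'\eps/(\sigma s_a)$ is
standard normal. Apply Lemma~\ref{lem:line} with $S=\{x:z\in S_M\}$,
$r=T\sqrt\omega$, $\eta_0=\sqrt\eta$ and $F=\{|x|>v\sqrt\omega\}$. Here $S_0$ is
the part of $S$ on which $\pi_a\le\sqrt\eta$. Integrating out the orthogonal
component, we obtain
$$
\P\big(\Mh=M,\ \pi_a\le\sqrt\eta,\ |u_a'\eps|>v\sh s_a\,\big|\,e\big)
\le\big(N(F)+\gamma_1\big)\P(\Mh=M\mid e),
$$
where $\gamma_1=16D/T^2+T\sqrt{2D\eta}$. If $s_a=0$, the left-hand side is zero.
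For $a\notin J_M$ use the trivial bound $\P(\Mh=M\mid e)$. Averaging over $a$ and
summing over $M$ bounds the conditional expectation in (b) by
$$
f+(1-f)N(F)+\gamma_1+\sqrt\eta.
$$
Choose $T$ and then $\eta$ such that $\gamma_1+\sqrt\eta\le\gamma/2$. The claim
follows from $\E N(F)=\P(|t_\nu|>v)$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:main}}

All impossibility statements rest on one pair of Gaussian priors, a standard
device in signal detection \citep{IS03}. Fix $M$, $Q\in\Q_M$, $t>0$ and
$\tau\ge1$, and put $\sigma_1^2=1/(1+t/\sqrt\nu)$. Define joint laws of
$(\beta,y)$ by
\begin{align*}
\P_0:&\quad\sigma=1,&& X\beta\sim N(0,\tau^2P_M),\\
\P_1:&\quad\sigma=\sigma_1,&&
X\beta\sim N\big(0,(\tau^2+1-\sigma_1^2)P_M+\sigma_1^2t\bar Q\big).
\end{align*}
For fixed $n$ and $m$, the $\P_0$-probability of $\Theta_M(m)$ tends to one as
$\tau\to\infty$.

\begin{lemma}\label{lem:prior}
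The divergence of the law of $y$ under $\P_1$ from its law under $\P_0$ is at
most $t^2/2$.
\end{lemma}

\begin{proof}
Under both laws, $P_My$, $R_My$ and $(I-P)y$ are independent and centered
normal. The first has the same law under both. On their ranges, the other two
have identity covariance under $\P_0$, and covariances $I+\sigma_1^2tQ$ and
$\sigma_1^2I$ under $\P_1$. By \eqref{eq:KLcov}, $R_My$ contributes at most
$t^2/4$. With $x=t/\sqrt\nu$, the residual contributes
$\frac\nu2\big(\log(1+x)-\frac{x}{1+x}\big)\le\nu x^2/4=t^2/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The bound.} Fix $\kappa,t>0$. For each $n$, let $M\in\M$ maximize
$\phi_M(\kappa)$, and take $Q$ from Lemma~\ref{lem:dual} with
$\vartheta=\kappa/2$. Choose $\tau$ so large that $\Theta_M(m)$ has
$\P_0$-probability at least $1-1/n$. A procedure with the oracle property then
reports $M$ and its $t$-intervals with $\P_0$-probability tending to one. By
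Lemma~\ref{lem:prior} and \eqref{eq:KL}, the same holds under $\P_1$.

Under $\P_1$, the error \eqref{eq:error} is centered normal with variance
$\sigma_1^2(s_a^2+t\,b_a'\bar Qb_a)$, and is independent of $\sh$. So the
$t$-interval for $a$ covers with probability
$$
\P\Big(|t_\nu|\le q\,s_a\big(s_a^2+t\,b_a'\bar Qb_a\big)^{-1/2}\Big).
$$
This is at most $1-\alpha$ for every $a$. By Lemma~\ref{lem:dual}, it is at most
$q\sqrt{2/(t\kappa)}$ for a fraction at least $\phi_M(\kappa)$ of the targets.
The minimal coverage does not exceed the average under the prior, so
$$
\inf_{\beta,\sigma}\cover(\beta,\sigma)
\le(1-\alpha)\Big(1-\max_{M\in\M}\phi_M(\kappa)\Big)+q\sqrt{2/(t\kappa)}+o(1).
$$
Take the limit inferior in $n$, then let $t\to\infty$, and finally let
$\kappa\downarrow0$.

\smallskip
\emph{Attainment.} Fix $\gamma\in(0,1)$ with $\gamma<\inf_\nu q$. Take the
constants of Proposition~\ref{prop:check}, and put $\kappa=\gamma^3/C^2$ and
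$f=\max_{M\in\M}\phi_M(\kappa)$. For $M\in\M$, let $J_M$ attain the minimum in
\eqref{eq:phi}, and set
\begin{equation}\label{eq:B}
B_M=\frac1{\kappa k_M}\sum_{a\in J_M}\frac{b_ab_a'}{s_a^2}.
\end{equation}
Then $\|B_M\|_\nu\le1$. For $M\notin\M$, set $B_M=0$ and $J_M=L_M$. On
$\Ev\cap\{\Mh\in\M\}$, report the $t$-intervals of $\Mh$. Otherwise report the
full-model Scheff\'e intervals of level $1-\gamma$ for $a\in L_{\Mh}$. These
contribute at most $\gamma$ to the non-coverage.

Suppose that the $t$-intervals are reported and that the event in
Proposition~\ref{prop:check}(a) does not occur. Then, for $M=\Mh$,
$$
\frac1{k_M}\sum_{a\in J_M}\frac{(b_a'X\beta)^2}{s_a^2}\le\kappa C^2\sh^2=\gamma^3\sh^2.
$$
Hence $|b_a'X\beta|\le\gamma\sh s_a$ for all but $\gamma k_M$ of the elements of
$J_M$. By \eqref{eq:error}, such a target is missed only if
$|u_a'\eps|>(q-\gamma)\sh s_a$. Since $\P(|t_\nu|>q-\gamma)\le\alpha+\gamma$,
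Proposition~\ref{prop:check}(b) yields
$$
1-\cover(\beta,\sigma)\le f+(1-f)\alpha+5\gamma
\qquad\text{for all }(\beta,\sigma).
$$

For all large $n$ we have $f\le\phi+\gamma$ and
$\sup_\Theta\P(\Mh\ne\A)\le\delta$. For these $n$, the coverage is at least
$(1-\alpha)(1-\phi)-6\gamma$. By Proposition~\ref{prop:check}(c), the
$t$-intervals of $\A$ are reported with probability at least $1-\gamma$ on
$\Theta$. Letting $\gamma$ tend to zero sufficiently slowly with $n$ completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subg}]
Let $\kappa\to0$ so slowly that
$\limsup_n\max_{M\in\M}\phi_M(\kappa)\le\phi$, and define $J_M$ and $B_M$ as in
\eqref{eq:B}. Report the $t$-intervals of $\Mh$ if $\Mh\in\M$, if
$H_{\Mh}(y)\le\kappa^{-1/2}$, and if
$$
\P\big(\Mh(y+s\xi)=\Mh(y)\,\big|\,y\big)\ge3/4
$$
for all $s\in[\Lambda\sh/2,2\Lambda\sh]$ that are integer powers of two.
Otherwise report $a'\bLS\pm n\sh\|x_a\|$ for $a\in L_{\Mh}$. All order symbols
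below are uniform in the parameters and the error law.

For symmetric $B$ we have $\Var(\eps'B\eps)=O(\sigma^4\|B\|_F^2)$. In particular,
$\omega=1+O_p(\nu^{-1/2})$. As $\|P\eps\|=O_p(\sigma\sqrt p)$, the fallback
intervals all cover with probability tending to one. For a non-random $M$, with
$\psi^2=\beta'X'B_MX\beta/\sigma^2$, the same variance bound and
$\|B_M\|_\nu\le1$ give
\begin{equation}\label{eq:H}
H_M(y)=\psi^2/\omega+O_p(1+\psi).
\end{equation}
With probability tending to one, the tested values of $s$ are among the at most
five powers of two in $[\Lambda\sigma/4,4\Lambda\sigma]$, and they include the
power of two $s_0$ in $[\Lambda\sigma/\sqrt2,\sqrt2\Lambda\sigma)$. The oracle
property follows from \eqref{eq:slack}, Markov's inequality, and \eqref{eq:H}
with $M=\A$.

For the coverage, let $\rho$ be the maximal correlation of $\eps_1$ and
$\eps_1+s_0\xi_1$. By the Cauchy--Schwarz inequality, $\rho^2$ is at most the
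expected $\chi^2$-divergence of $N(\eps_1,s_0^2)$ from the law of
$\eps_1+s_0\xi_1$. Convexity of this divergence and Jensen's inequality give,
for large $n$,
$$
\rho^2\le\E\exp\big((\eps_1-\eps_2)^2/s_0^2\big)-1\le2^{4c_0\sigma^2/s_0^2}-1\to0.
$$
For independent pairs $(V_i,W_i)$, the maximal correlation of the vectors $(V_i)$
and $(W_i)$ equals the largest maximal correlation of a single pair
\citep{Wit75}. Thus $h_M(y)=\P(\Mh(y+s_0\xi)=M\mid y)$ satisfies
$\Var h_M\le\rho^2\,\E h_M$. Since $\sum_M\E h_M=1$, Chebyshev's inequality gives
$$
\P\big(h_M(y)\ge3/4\text{ for some }M\text{ with }\E h_M\le1/2\big)\le16\rho^2.
$$
At most one model $M^*$ has $\E h_{M^*}>1/2$, and it is non-random. Up to an
event of probability $o(1)$, $t$-intervals are therefore reported only for
$M^*$, and only if $M^*$ exists and lies in $\M$.

Let $\psi$ belong to $M^*$. If $\psi^2>2\kappa^{-1/2}$, then \eqref{eq:H} shows
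that the $t$-intervals of $M^*$ are reported with probability $o(1)$. Otherwise
$$
\frac1{k_{M^*}}\sum_{a\in J_{M^*}}\frac{(b_a'X\beta)^2}{\sigma^2s_a^2}\le2\sqrt\kappa\to0.
$$
By the Berry--Esseen theorem, the variables $u_a'\eps/(\sigma s_a)$,
$a\in J_{M^*}$, are asymptotically standard normal, uniformly in $a$. So the
unconditional expected fraction of $t$-intervals of $M^*$ that miss is at most
$\phi+(1-\phi)\alpha+o(1)$. This bounds their contribution to the non-coverage.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AL}]
Proposition~\ref{prop:phi}(b) gives $\phi=0$, and $\Theta\supseteq\Theta_M(m)$ for
large $m$. It remains to prove \eqref{eq:slack} with $\Lambda=\varrho^{1/4}$,
which we do by the usual verification of the optimality conditions. Let $y$ now
include the added noise. Put $w=\sqrt{\lambda/n}$ and
$\beta_*=\min_{j\in\A}|\beta_j|$, so that $w\sqrt{|\A|}=o(\beta_*)$ on $\Theta$.

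The coordinates of $\bLS-\beta$, $\hat\beta_\A-\beta$ and $X'(I-P_\A)y/n$ are
centered and sub-Gaussian, with variance proxy
$O(\Lambda^2\sigma^2/n)=o(w^2/\log p)$. Their maximum in absolute value is
therefore $o_p(w)$. Let $v_j=\sgn(\beta_j)/|\bLSj|$ for $j\in\A$. Let $b$ vanish
outside $\A$ and equal $\hat\beta_\A-\lambda(X_\A'X_\A)^{-1}v$ on $\A$. Then
$$
\|b-\hat\beta_\A\|=O_p\big(w^2\sqrt{|\A|}/\beta_*\big)=o_p(w).
$$
Hence $b$ has the signs of $\beta$ with probability tending to one. Moreover,
$X_\A'(y-Xb)=\lambda v$, and
$$
\max_{j\notin\A}|X_j'(y-Xb)|\,|\bLSj|=o_p(nw\cdot w)=o_p(\lambda).
$$
So $b$ is the unique minimizer of \eqref{eq:AL} with probability tending to one.
\end{proof}

\subsection{Proofs for Section~\ref{sec:size}}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
(a) Apply Proposition~\ref{prop:check} with $\gamma=\min(t,\alpha/5)$ and
$B_M=\avg_ab_ab_a'/\ell_a^2$, which is admissible by Lemma~\ref{lem:dual}. Choose
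$v$ with $\sup_\nu\P(|t_\nu|>v)\le\gamma$, and put $C^*=v+C/\sqrt\gamma$. Report
$a'\hat\beta_{\Mh}\pm C^*\sh\ell_a$ on $\Ev$, and Scheff\'e intervals of level
$1-\gamma$ otherwise. On $\Ev$, outside the event in part (a) of the
proposition, all but a fraction $\gamma$ of the targets satisfy
$|b_a'X\beta|\le C\sh\ell_a/\sqrt\gamma$. Since $s_a\le\ell_a$, part (b) with
$f=0$ bounds the total non-coverage by $5\gamma\le\alpha$. Part (c) gives the
remaining claim.

(b) Use $\P_0$ and $\P_1$ with the given $t$ and the matrix $Q$ that defines
$\ell_a$. Under $\P_1$, the posterior law of $X\beta$ is normal. Its covariance is
at least
$$
\tfrac12\sigma_1^2P_M+\sigma_1^2t\bar Q(I+t\bar Q)^{-1}\succeq\tfrac t6(P_M+\bar Q),
$$
because $\tau\ge1$, $\sigma_1^2\ge1/2$ and $t\bar Q\preceq2I$. Thus the posterior
variance of $a'\beta=x_a'X\beta$ is at least $t\ell_a^2/6$. An interval of length
at most $t^{3/2}\ell_a/3$ then has posterior probability at most $t/2$. As the
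non-coverage under $\P_1$ is at most $\alpha$, the expectation in the statement is
at most $\alpha+t/2$ under $\P_1$. By Lemma~\ref{lem:prior} and Pinsker's
inequality, it is at most $\alpha+t$ under $\P_0$. Now let $\tau\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regions}]
(a) For a model with $d_M\ge d$, put $\eta_M=d_M^{-3/4}$, $r=R_My/\sigma$ and
$\bar\eps=\eps/\sigma$. Then
\begin{equation}\label{eq:D}
D_M:=\frac{\mathcal L(\hat\beta_M)-\mathcal L(\bLS)}{\sigma^2}
=\frac{\|R_MX\beta\|^2-\|R_M\eps\|^2}{\sigma^2}=\|r\|^2-2r'\bar\eps.
\end{equation}
Define
$$
W_M=d_M\log(1+\eta_M)-\eta_Mr'\bar\eps-\eta_M^2\|r\|^2/2.
$$
The linear map $y\mapsto y+\eta_MR_My$ has determinant $(1+\eta_M)^{d_M}$, so a
change of variables gives
$$
\E\big[\ind\{\Mh(y+\eta_MR_My)=M\}\exp(W_M)\big]=\P(\Mh=M).
$$
Summing over $M$ yields $\E[\ind_{\mathcal F}\exp(W_{\Mh})]\le1$. Let $W$ be the
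positive part of $W_{\Mh}$ on $\mathcal F$, and zero elsewhere. Then
$\P(W>x)\le\exp(-x)$ for $x\ge0$.

From $\log(1+\eta_M)\ge\eta_M-\eta_M^2/2$ we get
$$
D_M\le(1+\eta_M)\|r\|^2-(2-\eta_M)d_M+2W_M/\eta_M.
$$
Both $\eta_M$ and $1/(\eta_Md_M)$ are at most $h$. On $\mathcal F$ it follows that
\begin{equation}\label{eq:Dbound}
D_{\Mh}/d_{\Mh}\le(1+h)^2\omega-2+h+2hW.
\end{equation}
With probability at least $1-2h^2-\exp(-h^{-1/2})$, we have $|\omega-1|\le h$ and
$W\le h^{-1/2}$. For $h\le1/2$, the right-hand side of \eqref{eq:Dbound} is then
at most $-\omega+11\sqrt h\le-(1-22\sqrt h)\omega$. This proves the first limit,
since the inequality in it is trivial outside $\mathcal F$.

The positive part of the right-hand side of \eqref{eq:Dbound} has expectation
$o(1)$, uniformly in $(\beta,\sigma)$. Since $d_{\Mh}\le p$ and
$\E\mathcal L(\bLS)=p\sigma^2$, the risk bound follows.

Finally, let $(\beta,\sigma)\in\Theta$ and $M=\A$. Then
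$\|r\|^2/(d_M\omega)=1+O_p(h^2)$. The divergence of the law of $y+\eta_MR_My$ from
that of $y$ is at most $d_M\eta_M^2\le h^2$. Assumption C and Pinsker's inequality
give $\inf_\Theta\P(\mathcal F,\ \Mh=\A)\to1$.

\smallskip
(b) Pass to a subsequence along which $d^{-1/2}+\nu^{-1/2}\ge c>0$. Take $M\in\M$
with $d_M=d$, let $Q=R_M/\sqrt d$, and fix $t>0$. As in the proof of
Theorem~\ref{thm:main}, we have $\P_1(\tilde\beta=\hat\beta_M)\to1$ for a suitable
sequence $\tau$. Under $\P_1$, the ratio $\|R_MX\beta\|^2/\|R_M\eps\|^2$ is
$t(d^{-1/2}+\nu^{-1/2})$ times an $F_{d,d}$ variable. By \eqref{eq:D},
$$
\P_1\big(\mathcal L(\tilde\beta)\le\mathcal L(\bLS)\big)
\le\sup_{j\ge1}\P\big(F_{j,j}\le1/(ct)\big)+o(1).
$$
The supremum tends to zero as $t\to\infty$.
\end{proof}

\end{document}
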